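\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amsthm,mathrsfs,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\tH}{\widetilde{H}^{s}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title[One measurement for fractional Schr\"odinger operators]{Recovering anisotropic tensors, potentials and embedded obstacles for fractional Schr\"odinger operators by a single measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a smooth elliptic 2-tensor on $\R^n$, $n\ge2$, and let $s\in(0,1)$. We study the operator $(-\nabla\cdot A\nabla)^s+q$, $q\in L^\infty$, in a bounded domain $\Omega$ that contains a soft or hard obstacle $D$. Cao, Lin and Liu showed that if $A$ is known, then one exterior measurement determines $D$ and infinitely many determine $q$. We prove that one measurement determines $A$, $q$, $D$ and the type of $D$ together, up to the natural change of variables. The tensor is known outside $\Omega$ and Euclidean near infinity, and is subject to no geometric condition. The exterior datum does not depend on the unknowns. It can be a generic function supported in an arbitrarily thin half-infinite tube, and the response can be observed on any exterior open set. If $A$ is known, every nonzero datum determines $q$, $D$ and the type of $D$, for all $s\in(0,1)$. The proofs rest on the far-field behaviour of an associated wave and on a boundary Carleman estimate.
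\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Mathematical setup and main results}

Let $n\ge2$ and $s\in(0,1)$. By a \emph{tensor} we mean a $C^\infty$ function $A$ on $\R^n$, with values in the real symmetric $n\times n$ matrices, such that
\[
c|\xi|^2\le A(x)\xi\cdot\xi\le c^{-1}|\xi|^2,\qquad x,\xi\in\R^n,
\]
for some $c>0$. We write $\LL_A=-\nabla\cdot(A\nabla)$, and $\LL_A^s$ is its spectral power.

Let $\Omega\subset\R^n$ be a bounded open set whose exterior $\Omega_e=\R^n\setminus\overline\Omega$ is connected. Let $D\Subset\Omega$ be open, and let $q\in L^\infty(\Omega\setminus\overline D)$ be real or complex. The direct problem is
\begin{equation}\label{direct}
\begin{cases}
\LL_A^su+qu=0&\text{in }\Omega\setminus\overline D,\\
\mathcal Bu=0&\text{in }D,\\
u=g&\text{in }\Omega_e,
\end{cases}
\end{equation}
where $\mathcal Bu=u$ for a \emph{soft} obstacle and $\mathcal Bu=\LL_A^su$ for a \emph{hard} one. The weak formulation in Section~\ref{S3} involves $D$ only through $\overline D$, so we take $D$ to be the interior of its closure. The empty obstacle is allowed and counts as soft. We call $\CC=(A,D,\mathcal B,q)$ a \emph{configuration} if \eqref{direct} with $g=0$ has only the zero solution. Each $g\in\tH(\Omega_e)$ then gives a unique solution $u_g$, and the Dirichlet-to-Neumann (DtN) map is
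\[
\Lambda_\CC g=\LL_A^su_g|_{\Omega_e}.
\]

We compare two configurations $\CC_j=(A_j,D_j,\mathcal B_j,q_j)$, $j=1,2$. A hard obstacle is the same thing as a region where the potential is zero, so we assume throughout:
\begin{itemize}
\item[(H)] if one of the obstacles is hard, then for $j=1,2$ there is no nonempty open subset of $\Omega\setminus\overline{D_j}$ on which $q_j=0$ almost everywhere.
\end{itemize}

When $A$ is unknown there is a further invariance. In that case we suppose that $\Omega$ is the interior of $\overline\Omega$. A \emph{gauge} is a smooth diffeomorphism $\Phi$ of $\R^n$ with $\det\Phi'=1$ and $\Phi=\mathrm{Id}$ in $\Omega_e$. Put
\[
\Phi_*A=(\Phi'A\Phi'^{\,T})\circ\Phi^{-1},\qquad
\Phi_*\CC=(\Phi_*A,\ \Phi(D),\ \mathcal B,\ q\circ\Phi^{-1}).
\]
Then $\CC$ and $\Phi_*\CC$ have the same DtN map (Lemma~\ref{gauge}).

Our main result says that one measurement determines everything else. The datum is supported in an open set $\OO_1\subset\Omega_e$ with the following property:
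\begin{itemize}
\item[(T)] there are $\kappa\ge1$ and points $x_m$ with $|x_m|\to\infty$ such that $\OO_1$ contains the balls $B(x_m,|x_m|^{-\kappa})$.
\end{itemize}
Every half-infinite tube satisfies (T), and so do some sets of arbitrarily small measure.

\begin{thm}\label{T1}
Let $\OO_1\subset\Omega_e$ be an open set satisfying {\rm(T)}. There is an explicit dense $G_\delta$ set $\mathcal G\subset\tH(\OO_1)$, depending only on $\OO_1$ and $s$ and containing smooth functions, with the following property. Let $\OO_2\subset\Omega_e$ be any nonempty open set. Suppose that $A_1=A_2$ in $\Omega_e$, and that $A_j=I$ outside a compact set. If
\[
\Lambda_{\CC_1}g|_{\OO_2}=\Lambda_{\CC_2}g|_{\OO_2}\quad\text{for one }g\in\mathcal G,
\]
then $\CC_2=\Phi_*\CC_1$ for some gauge $\Phi$.
\end{thm}

Some nonzero data do have to be excluded here, see Remark~\ref{radial}. If the tensor is known, there are no exceptional data and (T) is not needed.

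\begin{thm}\label{T2}
Let $\OO_1,\OO_2\subset\Omega_e$ be nonempty open sets, and let $A_1=A_2$ in $\R^n$. If
\[
\Lambda_{\CC_1}g|_{\OO_2}=\Lambda_{\CC_2}g|_{\OO_2}\quad\text{for one nonzero }g\in\tH(\OO_1),
\]
then $D_1=D_2$, the two obstacles are of the same type, and $q_1=q_2$.
\end{thm}

The functions in $\mathcal G$ have unbounded support. We do not know whether one compactly supported datum can determine an unknown tensor. With multiple measurements, both (T) and the condition on $A_j$ at infinity can be dropped.

\begin{thm}\label{T3}
Let $\OO_1,\OO_2\subset\Omega_e$ be nonempty open sets, and let $A_1=A_2$ in $\Omega_e$. If
\[
\Lambda_{\CC_1}g|_{\OO_2}=\Lambda_{\CC_2}g|_{\OO_2}\quad\text{for all }g\in C_c^\infty(\OO_1),
\]
then $\CC_2=\Phi_*\CC_1$ for some gauge $\Phi$.
\end{thm}

\subsection{Discussion and earlier work}

The fractional Calder\'on problem goes back to Ghosh, Salo and Uhlmann \cite{GSU}, and the case of a known variable tensor to \cite{GLX}. Our starting point is the paper of Cao, Lin and Liu \cite{CLL}. For known $A$ they recover $D$ from one measurement and $q$ from all data in $C_c^\infty(\OO_1)$. For hard obstacles they assume that $q$ vanishes nowhere. Theorem~\ref{T2} gives both of their conclusions from the first measurement, and Theorems~\ref{T1} and~\ref{T3} add $A$ to the unknowns.

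For $A=I$ and $D=\emptyset$, one measurement determines $q\in L^\infty$ if $s\ge1/4$, and it determines a continuous $q$ for all $s$ \cite{GRSU}. See \cite{LL} for semilinear equations with obstacles. The tool for bounded potentials is unique continuation from sets of positive measure, which builds on \cite{FF,R}. For variable $A$ this property is stated in \cite[Theorem 4]{GR}, without a restriction on $s$, for solutions on all of $\R^n$. The strong unique continuation theorems of that paper require $s>1/4$, because of a loss in the boundary term of the Carleman estimate. Prasad \cite{P} has recently proved strong unique continuation for all $s$ and $q\in L^{n/2s}_{\rm loc}$, when $A=I$ and $n\ge3$. We need a local statement for variable $A$ and all $s$, and we prove it in Section~\ref{S4}.

Unknown tensors have been treated by reduction to the local Calder\'on problem \cite{GU,CGRU}, and on closed manifolds by reduction to the wave equation \cite{FGKU}. Two works are closest to ours. Feizmohammadi, Ghosh, Krupchyk, R\"uland, Sj\"ostrand and Uhlmann \cite{FGKRSU} recover a metric that is Euclidean near infinity from the partial exterior DtN map, with no potential and no obstacle. Feizmohammadi, Krupchyk and Uhlmann \cite{FKU2} recover a closed manifold and a smooth potential from local Cauchy data, removing the geometric hypotheses of \cite{FKU1}. They also announce a version with exterior data. Our proof of Theorem~\ref{T3} follows their scheme of applying a comparison principle before and after a transposition. We include it to show that obstacles, bounded potentials and general behaviour at infinity are all admissible.

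These results on unknown tensors use infinitely many measurements. As far as we know, Theorem~\ref{T1} is new even for $q=0$ and $D=\emptyset$. For evolution equations, the idea of packing many experiments into one source is well known \cite{HLO,HLYZ,KLLY}. Problem \eqref{direct} has no time variable, and we use the distance from $\Omega$ in its place. The measurement determines, in $\Omega_e$, the wave with initial value $u_g$. The unknown part of this initial value lies in $\overline\Omega$. In any compact band of positive frequencies, its local contribution decays faster than every power of time. A piece of $g$ at distance $r$ produces an echo near time $r$ that is only polynomially small. The echoes can therefore be read off, and they give the whole far field.

Sections~\ref{S2} and~\ref{S3} collect what we need about $\LL_A^s$ and the direct problem. Theorem~\ref{T2} is proved in Section~\ref{S4}. In Section~\ref{S5} we recover the tensor and deduce Theorems~\ref{T1} and~\ref{T3}.

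\section{Preliminary facts on $\LL_A^s$}\label{S2}

\subsection{Sobolev spaces and the definition of $\LL_A^s$}

For an open set $\OO$, the space $\tH(\OO)$ is the closure of $C_c^\infty(\OO)$ in $H^s(\R^n)$. Its elements vanish a.e.\ outside $\OO$. The bracket $\langle u,v\rangle$ is the bilinear pairing that extends $\int uv\,dx$.

We realize $\LL=\LL_A$ as the nonnegative self-adjoint operator in $L^2(\R^n)$ with form domain $H^1(\R^n)$. By interpolation $\mathrm{Dom}(\LL^{s/2})=H^s(\R^n)$, and $\LL^s:H^s(\R^n)\to H^{-s}(\R^n)$ is defined by
\[
\langle\LL^su,v\rangle=\langle\LL^{s/2}u,\LL^{s/2}v\rangle .
\]
Since $A$ is real, $\langle f(\LL)u,v\rangle=\langle u,f(\LL)v\rangle$ for every bounded Borel function $f$. We abbreviate $\LL_{A_j}$ to $\LL_j$.

\subsection{The extension problem}

Put $a=1-2s$ and write $X=(x,y)\in\R^{n+1}_+$. For $u\in H^s(\R^n)$ let
\begin{equation}\label{ext}
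U(\cdot,y)=\theta(y\sqrt{\LL})u,\qquad \theta(z)=\frac{2^{1-s}}{\Gamma(s)}z^sK_s(z),
\end{equation}
where $K_s$ is the modified Bessel function. By the extension theorem \cite{CS,ST} (see also \cite{GLX}), $U$ is smooth for $y>0$, belongs to $H^1(\R^n\times(0,T),y^a)$ for all $T$, has trace $u$, and satisfies
\begin{equation}\label{extweak}
\int y^a(A\nabla_xU\cdot\nabla_x\phi+\partial_yU\partial_y\phi)\,dX=d_s\langle\LL^su,\phi(\cdot,0)\rangle
\end{equation}
for all $\phi\in H^1(\R^{n+1}_+,y^a)$ with bounded support. Here $d_s>0$. We shall use the standard facts that the trace on $\{y=0\}$ is locally bounded from $H^1(y^a)$ to $L^2$, and that $H^1(y^a)$ is locally compactly embedded in $L^2(y^a)$.

We also use Aronszajn's theorem \cite{Ar}: on a connected open set, a solution of a homogeneous second order elliptic equation with smooth real coefficients is zero if it vanishes to infinite order at one point.

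\subsection{A comparison principle}

The next lemma is a variant of \cite[Lemma 3.1]{FGKRSU} and of the comparison principle in \cite{FKU2}. The moment argument in its proof comes from \cite{GU,FGKU}.

\begin{lem}\label{compare}
Let $A_1=A_2$ in $\Omega_e$, and let $\LL$ denote the common differential expression there. Let $u_1,u_2\in H^s(\R^n)$ agree in $\Omega_e$. Suppose that
\[
(\LL+\mu)(\LL_1^su_1-\LL_2^su_2)=0\quad\text{in }\OO
\]
for some $\mu>0$ and some nonempty open $\OO\subset\Omega_e$. (This holds in particular if $\LL_1^su_1=\LL_2^su_2$ in $\OO$.) Then, for all bounded Borel $f$,
\[
f(\LL_1)u_1=f(\LL_2)u_2\quad\text{and}\quad\LL_1^su_1=\LL_2^su_2\quad\text{in }\Omega_e .
\]
\end{lem}

\begin{proof}
Let $E_j$ be the spectral resolution of $\LL_j$. For $\psi\in C_c^\infty(\Omega_e)$ consider the complex measure
\[
m_\psi=\langle u_1,E_1(\cdot)\psi\rangle-\langle u_2,E_2(\cdot)\psi\rangle
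\]
on $[0,\infty)$. Its absolute moments are finite, its total mass is zero, and $m_{\LL\psi}=\lambda m_\psi$. Both conclusions follow once we show that $m_\psi=0$.

First let $\psi\in C_c^\infty(\OO)$, and put $\psi'=(\LL+\mu)\psi$ and $m=m_{\psi'}$. Testing the hypothesis with $\LL^k\psi$, we get
\begin{equation}\label{moments}
\int\lambda^{k+s}\,dm=0=\int\lambda^k\,dm,\qquad k=0,1,\dots
\end{equation}
By finite speed of propagation there is $\delta>0$ such that, for $|\sigma|<\delta$, the two functions $\cos(\sigma\sqrt{\LL_j})\psi'$ are equal and supported in $\Omega_e$. Thus $\int\cos(\sigma\sqrt\lambda)\,dm=0$ for $|\sigma|<\delta$. Since
\[
e^{-t\lambda}=(4\pi t)^{-1/2}\int_\R e^{-\sigma^2/4t}\cos(\sigma\sqrt\lambda)\,d\sigma,
\]
the function $h(t)=\int e^{-t\lambda}\,dm$ satisfies $|h(t)|\le Ce^{-\delta^2/8t}$ for $t>0$. Now integrate the identity
\[
\int_0^\infty\Big(e^{-t\lambda}-\sum_{i=0}^k\frac{(-t\lambda)^i}{i!}\Big)\frac{dt}{t^{1+s+k}}=\Gamma(-s-k)\lambda^{k+s}
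\]
against $m$. The integrand has one sign, so Fubini's theorem applies, and \eqref{moments} gives $\int_0^\infty h(t)t^{-1-s-k}\,dt=0$. In other words, all moments of $r^{s-1}h(1/r)$ on $(0,\infty)$ vanish. This function is integrable and decays exponentially, so its Fourier transform is analytic in a strip and vanishes to infinite order at $0$. Hence $h=0$, so $m=(\lambda+\mu)m_\psi=0$ and $m_\psi=0$.

It follows that for every $z>0$ the function $v=(\LL_1+z)^{-1}u_1-(\LL_2+z)^{-1}u_2$ vanishes in $\OO$. It solves $(\LL+z)v=0$ in the connected set $\Omega_e$, so it vanishes there. For any $\psi\in C_c^\infty(\Omega_e)$ this says that the Stieltjes transform of $m_\psi$ is zero, and so $m_\psi=0$.
\end{proof}

\section{The nonlocal problem with an embedded obstacle}\label{S3}

\subsection{Well-posedness}

Extend $q$ by zero to $\R^n$ and set
\[
\mathbb B(u,v)=\langle\LL_A^su,v\rangle+\int quv\,dx,\qquad
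\mathbb V=\begin{cases}\tH(\Omega\setminus\overline D)&\text{if $D$ is soft},\\ \tH(\Omega)&\text{if $D$ is hard}.\end{cases}
\]

\begin{defn}
Let $g\in\tH(\Omega_e)$. A solution of \eqref{direct} is a function $u\in g+\mathbb V$ such that $\mathbb B(u,v)=0$ for all $v\in\mathbb V$.
\end{defn}

The form $\mathbb B$ is coercive on $\mathbb V$ up to a multiple of the squared $L^2$ norm, and $\mathbb V$ is compactly embedded in $L^2$. For a configuration, the Fredholm alternative therefore gives a bounded operator $\mathcal S:H^{-s}(\R^n)\to\mathbb V$ with $\mathbb B(\mathcal SF,v)=\langle F,v\rangle$ for all $v\in\mathbb V$. It is symmetric, because $\langle F,\mathcal SF'\rangle=\mathbb B(\mathcal SF,\mathcal SF')$. As $qg=0$, the unique solution of \eqref{direct} is $u_g=g-\mathcal S\LL_A^sg$.

\subsection{The DtN map}

The last formula and the symmetry of $\mathcal S$ give
\begin{equation}\label{sym}
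\langle\Lambda_\CC g,g'\rangle=\langle\Lambda_\CC g',g\rangle,\qquad
\langle u_g,F\rangle=\langle g,F-\LL_A^s\mathcal SF\rangle
\end{equation}
for $g,g'\in C_c^\infty(\Omega_e)$ and $F\in L^2(\R^n)$.

\begin{lem}\label{gauge}
If $\CC$ is a configuration and $\Phi$ is a gauge, then $\Phi_*\CC$ is a configuration and $\Lambda_{\Phi_*\CC}=\Lambda_\CC$.
\end{lem}

\begin{proof}
The map $u\mapsto u\circ\Phi^{-1}$ is unitary in $L^2(\R^n)$ and carries the form of $\LL_A$ to that of $\LL_{\Phi_*A}$. It therefore preserves $H^s(\R^n)$ and intertwines the fractional powers. Since $\Omega=\R^n\setminus\overline{\Omega_e}$, we have $\Phi(\Omega)=\Omega$. So the map carries $\mathbb B$ and $\mathbb V$ to their counterparts for $\Phi_*\CC$, and it changes nothing in $\Omega_e$.
\end{proof}

\section{Recovery of the obstacle $D$ and the potential $q$}\label{S4}

Theorem~\ref{T2} will follow from this unique continuation property.

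\begin{prop}\label{ucp}
Let $\OO\subset\R^n$ be open, let $q\in L^\infty(\OO)$, and let $u\in H^s(\R^n)$ solve $\LL_A^su+qu=0$ in $\OO$. If $u$ vanishes on a subset of $\OO$ of positive measure, then $u\equiv0$ in $\R^n$.
\end{prop}

As in \cite{R,GRSU,GR}, we combine a blow-up argument with a Carleman estimate based on a spectral gap on the half sphere. To reach all $s$ we estimate traces one eigenspace at a time, in the spirit of Jerison's use of spectral projections \cite{J}. The variable coefficients are handled by analyticity in $y$.

\subsection{A Carleman estimate}

In this section $\|\cdot\|$ is the norm of $L^2(\R^{n+1}_+,y^a)$ and $\|\cdot\|_0$ is the $L^2$ norm on $\{y=0\}$. Put $\beta=n/2-s>0$ and $\Delta_a=\Delta_X+\frac ay\partial_y$. The upper half sphere $S^n_+$ carries the measure $d\varsigma=\omega_{n+1}^a\,d\omega$. Let $\mathcal H_k$ be the space of homogeneous polynomials $P(x,y)$ of degree $k$ that are even in $y$ and satisfy $\Delta_aP=0$.

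\begin{lem}\label{harm}
The space $L^2(S^n_+,d\varsigma)$ is the orthogonal sum of the $\mathcal H_k$, $k\ge0$. These are the eigenspaces of the form $\int|\nabla_\omega\cdot|^2d\varsigma$ on $H^1(S^n_+,d\varsigma)$, with eigenvalues $(k+\beta)^2-\beta^2$. Moreover,
\begin{equation}\label{trace}
\|P(\cdot,0)\|^2_{L^2(S^{n-1})}\le C(1+k)^{1-s}\|P\|^2_{L^2(S^n_+,d\varsigma)},\qquad P\in\mathcal H_k .
\end{equation}
\end{lem}

\begin{proof}
Write $\Delta_aP=0$ in polar coordinates and note that $y^a\partial_yP\to0$ as $y\to0$. This shows that $P\in\mathcal H_k$ is an eigenfunction with eigenvalue $k(k+2\beta)$. On the polynomials of degree at most $k$ that are even in $y$, the map $Q\mapsto\Delta_a((1-|X|^2)Q)$ is injective, by integration by parts in the unit half ball. Hence it is bijective. Every polynomial that is even in $y$ therefore agrees on $S^n_+$ with an element of $\sum_k\mathcal H_k$, and completeness follows from the Stone--Weierstrass theorem.

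To prove \eqref{trace}, let $e_m(y)$ be the Laguerre polynomial $L_m^{(-s)}(y^2)$, normalized in $L^2((0,\infty),y^ae^{-y^2}dy)$. It is an eigenfunction of $-\frac12(\partial_y^2+\frac ay\partial_y)+y\partial_y$ with eigenvalue $2m$, and
\[
e_m(0)^2=\frac{2}{\Gamma(1-s)}\prod_{i=1}^m\Big(1-\frac si\Big)\le\frac2{\Gamma(1-s)} .
\]
Expand $P=\sum_mh_m(x)e_m(y)$. Since $(-\frac12\Delta_a+X\cdot\nabla)P=kP$, we have $(-\frac12\Delta_x+x\cdot\nabla_x)h_m=(k-2m)h_m$. The $h_m$ are thus mutually orthogonal in $L^2(e^{-|x|^2}dx)$, and
\begin{align*}
\int|P(x,0)|^2e^{-|x|^2}dx&=\sum_me_m(0)^2\int|h_m|^2e^{-|x|^2}dx\\
&\le\frac2{\Gamma(1-s)}\int_{\R^{n+1}_+}|P|^2y^ae^{-|X|^2}dX .
\end{align*}
In polar coordinates this is \eqref{trace}, because $\Gamma(k+\frac n2+1-s)/\Gamma(k+\frac n2)\le C(1+k)^{1-s}$.
\end{proof}

\begin{lem}\label{carl}
Let $\tau-\beta-\frac12$ be a positive integer. Let $W\in H^1(\R^{n+1}_+,y^a)$, $F,f\in L^2(y^a)$ and $h\in L^2(\R^n)$ vanish near $0$ and near infinity, where $F$ is vector valued. Suppose that
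\begin{equation}\label{Weq}
\int y^a\nabla W\cdot\nabla\phi\,dX=\int y^a(F\cdot\nabla\phi+f\phi)\,dX+\int_{\R^n}h\phi\,dx
\end{equation}
for all $\phi\in H^1(\R^{n+1}_+,y^a)$. Then, with $C=C(n,s)$,
\begin{multline*}
\tau^{1/2}\big\||X|^{-\tau-1}W\big\|+\tau^{-1/2}\big\||X|^{-\tau}\nabla W\big\|+\big\||x|^{-\tau-s}W\big\|_0\\
\le C\Big(\tau^{1/2}\big\||X|^{-\tau}F\big\|+\tau^{-1/2}\big\||X|^{1-\tau}f\big\|+\big\||x|^{s-\tau}h\big\|_0\Big).
\end{multline*}
\end{lem}

\begin{proof}
Write $X=e^t\omega$, $W=e^{(\tau-\beta)t}w$ and $\phi=e^{-(\tau+\beta)t}\overline\zeta$, with $\zeta$ compactly supported in $t$. Then $y^adX=e^{(2\beta+2)t}dt\,d\varsigma$. Let $\hat w_k(\xi)$ be the $\mathcal H_k$ component of the unitary Fourier transform of $w$ in $t$, and put $\lambda_k=k+\beta$. By Lemma~\ref{harm}, the left side of \eqref{Weq} equals
\[
Q(w,\zeta)=\sum_k\int_\R\sigma_k(\xi)\big(\hat w_k(\xi),\hat\zeta_k(\xi)\big)_{L^2(d\varsigma)}d\xi,\qquad
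\sigma_k=\lambda_k^2-(\tau+i\xi)^2 .
\]
Define $\tn w^2=\sum_k\int|\sigma_k|\,\|\hat w_k\|_{L^2(d\varsigma)}^2d\xi$. Since $|\lambda_k-\tau|\ge\frac12$, we have $|\lambda_k+\tau+i\xi|\le(1+4\tau)|\lambda_k-\tau-i\xi|$, and hence
\begin{equation}\label{bulk}
\tau^2+\lambda_k^2+\xi^2\le(1+4\tau)|\sigma_k(\xi)| .
\end{equation}
For fixed $\tau$ the norm $\tn\cdot$ is thus equivalent to the norm of $H^1(\R\times S^n_+,dt\,d\varsigma)$. Also, uniformly in $\tau$ and $\xi$,
\[
\sum_k\frac{(1+k)^{1-s}}{|\sigma_k(\xi)|}\le\sum_k\frac{C}{|\lambda_k-\tau|(\lambda_k+\tau)^s}\le\sum_k\frac C{|\lambda_k-\tau|^{1+s}}\le C .
\]
With \eqref{trace} and the Cauchy--Schwarz inequality in $k$, this gives
\begin{equation}\label{bdry}
\|w\|_{L^2(\R\times S^{n-1})}\le C\tn w .
\end{equation}

By \eqref{bulk} and \eqref{bdry}, the left side of the asserted estimate is at most $C\tn w$. In the same way,
\[
\tau^{1/2}\big\||X|^{\tau-1}\phi\big\|+\tau^{-1/2}\big\||X|^{\tau}\nabla\phi\big\|+\big\||x|^{\tau-s}\phi\big\|_0\le C\tn\zeta .
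\]
So \eqref{Weq} yields $|Q(w,\zeta)|\le CN\tn\zeta$, where $N$ is the bracket on the right of the asserted estimate. By density this holds for all $\zeta\in H^1(\R\times S^n_+,dt\,d\varsigma)$. The choice $\hat\zeta_k=\sigma_k\hat w_k/|\sigma_k|$ gives $\tn w\le CN$.
\end{proof}

\subsection{Unique continuation from sets of positive measure}

\begin{proof}[Proof of Proposition~\ref{ucp}]
Suppose that $u\not\equiv0$, and let $U$ be its extension \eqref{ext}. Let $x_0\in\OO$ be a density point of $\{u=0\}$. In Steps 1 and 2 we use normal coordinates $x$ for the metric $A^{-1}$, centred at $x_0$. In these coordinates the inverse metric is $I+O(|x|^2)$, and Lebesgue measure has a smooth positive density $J(x)$. Testing \eqref{extweak} with $\phi/J$, we obtain
\begin{equation}\label{local}
\int y^a\nabla U\cdot\nabla\phi\,dX=\int y^a\big(M\nabla U\cdot\nabla\phi+(b\cdot\nabla U)\phi\big)dX+\int_{\R^n}pU\phi\,dx
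\end{equation}
for $\phi$ supported near $0$. Here $|M(X)|\le C|X|^2$, and $b$ and $p$ are bounded.

Let $H(r)$ be the norm of $U$ in $L^2(B_r^+,y^a)$, where $B_r^+=\{|X|<r,\ y>0\}$. Aronszajn's theorem shows that $H(r)>0$. A function $W$ supported in $\{|X|\le2r\}$ satisfies $\|W\|_0\le Cr^s\|\partial_yW\|$, by integration in $y$. So when we test \eqref{local} with $\eta^2\overline U$ for a cutoff $\eta$, the boundary term can be absorbed, and for small $r$
\begin{equation}\label{cacc}
\|\nabla U\|_{L^2(B^+_{3r/2},y^a)}\le Cr^{-1}H(2r).
\end{equation}

\textbf{Step 1.} We show that $H(r)=O(r^N)$ for every $N$. It suffices to prove that $H(2r)/H(r)\to\infty$ as $r\to0$. If this fails, then $H(2r_i)\le CH(r_i)$ for some $r_i\to0$. Let $U_i$ be the multiple of $U(r_i\,\cdot)$ with norm one in $L^2(B_1^+,y^a)$. By \eqref{cacc}, the $U_i$ are bounded in $H^1(B^+_{3/2},y^a)$. A subsequence converges weakly there, and strongly in $L^2(B_1^+,y^a)$, to a function $U_\infty$ of norm one on $B_1^+$.

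The $U_i$ solve \eqref{local} with the coefficients $M(r_iX)$, $r_ib(r_iX)$ and $r_i^{2s}p(r_ix)$, which tend to zero uniformly. Hence $\Delta_aU_\infty=0$ in $B_1^+$, with zero weighted Neumann data on $\{y=0\}$. On $\{|x|<1\}$ the traces of the $U_i$ are bounded in $L^2$ and vanish outside sets whose measure tends to zero. They therefore tend weakly to zero, and $U_\infty$ has zero trace. A solution of $\Delta_aU_\infty=0$ in $B_1^+$ with both of these boundary values zero vanishes identically \cite[Proposition 2.2]{R}. This is a contradiction.

\textbf{Step 2.} We show that $H(r)\le Ce^{-c/r^2}$. Let $0<8\varepsilon<r$. Take a cutoff $\chi$ supported in $\{\varepsilon<|X|<r\}$ and equal to one on $\{2\varepsilon<|X|<r/2\}$, with $|\nabla\chi|\le C/|X|$. Testing \eqref{local} with $\chi\phi$ shows that $W=\chi U$ satisfies \eqref{Weq} with $h=pW$ and
\[
F=M\nabla W+O(|U||\nabla\chi|),\qquad f=b\cdot\nabla W+O\big((|U|+|\nabla U|)|\nabla\chi|\big).
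\]
In Lemma~\ref{carl}, the terms $M\nabla W$, $b\cdot\nabla W$ and $pW$ contribute at most $C(\tau r^2+r+r^{2s})$ times the left side. They are absorbed if $r$ is small and $\tau\le c_0r^{-2}$, for a fixed small $c_0>0$. We estimate the other terms by \eqref{cacc} and find
\[
\big\||X|^{-\tau-1}W\big\|\le C\varepsilon^{-\tau-1}H(4\varepsilon)+C(r/2)^{-\tau-1}H(2r).
\]
By Step 1 the first term on the right tends to zero with $\varepsilon$. Hence $H(r/4)\le C2^{-\tau}H(2r)$. The claim follows on choosing an admissible $\tau\in(c_0r^{-2}-1,c_0r^{-2}]$.

\textbf{Step 3.} We return to the original coordinates and fix a multi-index $\alpha$. Rescaled interior elliptic estimates on the ball with centre $(x_0,y)$ and radius $y/2$, together with Step 2, give
\begin{equation}\label{decay}
|\partial_x^\alpha U(x_0,y)|\le C_\alpha e^{-c'/y^2},\qquad0<y\le1 .
\end{equation}
The function $\theta$ is holomorphic for $\re z>0$, where $|\theta(z)|\le C(1+|z|)e^{-\re z}$. By local elliptic regularity, $|\partial^\alpha v(x_0)|\le C\|(1+\LL_A)^{N}v\|_{L^2}$ for some $N$. So \eqref{ext} shows that $\partial_x^\alpha U(x_0,y)$ is holomorphic for $\re y>0$, and is bounded by a constant times a power of $1/\re y$ when $|y|\le1$. If $\re z\ge1$, then $\re(1/z)\ge|z|^{-2}$. Thus for large $N'$ the holomorphic function
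\[
\Psi(z)=z^{-N'}\partial_x^\alpha U(x_0,1/z)
\]
is bounded in $\{\re z\ge1\}$.

For $T>0$, the function $e^{T(z-1)}\Psi(z)$ is of exponential type. It is bounded on $\{\re z=1\}$ and, by \eqref{decay}, on $[1,\infty)$. Apply the Phragm\'en--Lindel\"of principle first in the two quadrants and then in the half plane. It gives $|e^{T(z-1)}\Psi(z)|\le\sup|\Psi|$, and letting $T\to\infty$ we get $\Psi=0$.

Thus $\partial_x^\alpha U(x_0,y)=0$ for all $\alpha$ and all $y>0$, so $U$ vanishes to infinite order at $(x_0,1)$. By Aronszajn's theorem $U\equiv0$, which contradicts $u\not\equiv0$.
\end{proof}

\subsection{Proof of the uniqueness in determining $D$ and $q$}

\begin{proof}[Proof of Theorem~\ref{T2}]
The argument for $D$ is that of \cite{CLL}, and the argument for $q$ is that of \cite{GRSU}. Let $A=A_1=A_2$, and let $u_1,u_2$ be the two solutions with datum $g$. Both $u_1-u_2$ and $\LL_A^s(u_1-u_2)$ vanish in $\OO_2$. Proposition~\ref{ucp} with zero potential gives $u_1=u_2=:u$. Since $g\ne0$ we have $u\not\equiv0$, and the same proposition shows that
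\begin{equation}\label{nonzero}
u\ne0\quad\text{a.e.\ in }\Omega\setminus\overline{D_j},\qquad j=1,2 .
\end{equation}

Suppose that the open set $D_2\setminus\overline{D_1}$ is nonempty.

\textbf{Case 1.} If $D_2$ is soft, then $u=0$ on this set, contrary to \eqref{nonzero}.

\textbf{Case 2.} If $D_2$ is hard, then $q_1u=-\LL_A^su=0$ on this set. By \eqref{nonzero}, $q_1=0$ a.e.\ there, contrary to (H).

So $D_2\subset\overline{D_1}$, and by symmetry $\overline{D_1}=\overline{D_2}$. Hence $D_1=D_2=:D$. If the types were different, then $D$ would be nonempty and $u=\LL_A^su=0$ in $D$, which forces $u\equiv0$. Finally $(q_1-q_2)u=0$ in $\Omega\setminus\overline D$, and \eqref{nonzero} gives $q_1=q_2$.
\end{proof}

\section{Recovery of the tensor $A$}\label{S5}

In this section $A_1=A_2$ in $\Omega_e$.

\subsection{From the resolvent to the tensor}

We use the following result of the boundary control method \cite{BK}, in the form given in \cite[Chapter 3]{KKL}.

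\begin{prop}\label{BC}
Let $G_1,G_2$ be smooth Riemannian metrics and $V_1,V_2$ smooth real functions on a closed ball $\overline B$. Suppose that the Dirichlet operators $-\Delta_{G_j}+V_j$ have orthonormal bases of eigenfunctions with the same eigenvalues and the same normal derivatives on $\partial B$. Then there is a smooth isometry $\Phi:(\overline B,G_1)\to(\overline B,G_2)$ with $\Phi|_{\partial B}=\mathrm{Id}$ and $V_1=V_2\circ\Phi$.
\end{prop}

The reduction to this result is routine, and we include it to identify the gauge.

\begin{lem}\label{resolvent}
Let $B\supset\overline\Omega$ be an open ball. Suppose that
\begin{equation}\label{res}
(\LL_1+\mu)^{-1}\psi=(\LL_2+\mu)^{-1}\psi\quad\text{in }\R^n\setminus\overline B
\end{equation}
for all $\mu>0$ and $\psi\in C_c^\infty(\R^n\setminus\overline B)$. Then $A_2=\Phi_*A_1$ for some gauge $\Phi$.
\end{lem}

\begin{proof}
The two functions in \eqref{res} are smooth, solve $(\LL_j+\mu)v=0$ in $B$, and have the same Cauchy data on $\partial B$. As $\psi$ varies, their traces are dense in $H^{1/2}(\partial B)$. Indeed, if $h\in H^{-1/2}(\partial B)$ annihilates the traces, then $v=(\LL_1+\mu)^{-1}(h\,\delta_{\partial B})\in H^1(\R^n)$ vanishes outside $\overline B$. So $v\in H_0^1(B)$ solves $(\LL_1+\mu)v=0$ in $B$, whence $v=0$ and $h=0$.

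The local DtN maps of $\LL_j-z$ on $B$ therefore agree for $z<0$, and hence as meromorphic functions of $z$. Up to sign, the residue at a Dirichlet eigenvalue has the kernel $\sum_k\partial_\nu\phi_k\otimes\partial_\nu\phi_k$. Here $(\phi_k)$ is a real orthonormal basis of the eigenspace and $\partial_\nu$ is the conormal derivative. The $\partial_\nu\phi_k$ are linearly independent by unique continuation, so this kernel determines them up to an orthogonal matrix. Thus $\LL_1$ and $\LL_2$ have orthonormal Dirichlet eigenbases on $B$ with the same eigenvalues and conormal derivatives.

Put $G_j=A_j^{-1}$ and $\gamma_j=(\det A_j)^{1/4}$, so that $dx=\gamma_j^2\,d\mathrm{vol}_{G_j}$. Multiplication by $\gamma_j$ is unitary from $L^2(dx)$ to $L^2(d\mathrm{vol}_{G_j})$, and
\[
\gamma_j\LL_j\gamma_j^{-1}=-\Delta_{G_j}+V_j,\qquad V_j=\gamma_j^{-1}\Delta_{G_j}\gamma_j .
\]
As $A_1=A_2$ near $\partial B$, Proposition~\ref{BC} applies and gives an isometry $\Phi$. It preserves the geodesics normal to $\partial B$, so it is the identity near $\partial B$. We extend it by the identity to $\R^n$.

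Both $\gamma_1$ and $\gamma_2\circ\Phi$ solve $(-\Delta_{G_1}+V_1)\gamma=0$ in $B$, with the same boundary values. The Dirichlet operator is positive, so they are equal. Hence $\Phi$ preserves $dx$, and $\det\Phi'=1$. The relation $G_1=\Phi^*G_2$ means that $A_2=\Phi_*A_1$.

Finally, the set $\{x\in\Omega_e:\Phi(x)=x,\ \Phi'(x)=I\}$ is nonempty and closed in $\Omega_e$. It is open, because isometries commute with exponential maps and $G_1=G_2$ in $\Omega_e$. So it is all of $\Omega_e$.
\end{proof}

\subsection{The exterior data}

Let $\OO_1$ satisfy (T), and put $r_m=|x_m|$ and $\rho_m=r_m^{-\kappa}$. Passing to a subsequence, we may assume that $r_1\ge4$, $r_{m+1}\ge4r_m$ and $x_m/r_m\to\omega_0\in S^{n-1}$. Let
\[
\Sigma(t)=\{x:t/2<|x|<2t\}.
\]
The shells $\Sigma(r_m)$ are disjoint. Fix $0\le\varphi\in C_c^\infty(B(0,1))$ with integral one, and set
\[
\varphi_m(x)=\rho_m^{-n}\varphi\big((x-x_m)/\rho_m\big)\in C_c^\infty(\OO_1\cap\Sigma(r_m)).
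\]
Let $Z_0=\mathrm{Id},Z_1,Z_2,\dots$ list all finite products of the rotation fields $x^i\partial_j-x^j\partial_i$. Let $d_\ell$ be the number of factors of $Z_\ell$, and let $Z_\ell^T$ be its transpose. Put
\[
N_\ell=(\kappa+1)(d_\ell+n),\qquad g_{\ell,m}=r_m^{-N_\ell}Z_\ell^T\varphi_m .
\]
Then
\begin{equation}\label{small}
\|g_{\ell,m}\|_{H^1}\le C_\ell\,r_m^{-N_\ell}(r_m/\rho_m)^{d_\ell}\rho_m^{-1-n/2}\le C_\ell\,r_m^{-n}.
\end{equation}

\begin{defn}
The set $\mathcal G$ consists of those $g\in\tH(\OO_1)$ such that, for each $\ell\ge0$, the inequality
\begin{equation}\label{good}
\|g-g_{\ell,m}\|_{L^2(\Sigma(r_m))}<r_m^{-N_\ell-n}
\end{equation}
holds for infinitely many $m$.
\end{defn}

\begin{lem}\label{generic}
The set $\mathcal G$ is a dense $G_\delta$ subset of $\tH(\OO_1)$. It contains functions in $C^\infty(\R^n)$, and $0\notin\mathcal G$.
\end{lem}

\begin{proof}
For fixed $\ell$ and $m_0$, the set of $g$ that satisfy \eqref{good} for some $m\ge m_0$ is open. It is also dense. Indeed, if $h\in C_c^\infty(\OO_1)$, then it contains $h+g_{\ell,m}$ for all large $m$, and these functions tend to $h$ by \eqref{small}. Since $\mathcal G$ is the intersection of these sets, Baire's theorem gives the first claim.

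Let $(\ell_i)$ be a sequence that takes every value infinitely often. Choose $m_1<m_2<\cdots$ with $\|g_{\ell_i,m_i}\|_{H^1}\le2^{-i}$. Then the locally finite sum $\sum_ig_{\ell_i,m_i}$ is a smooth element of $\mathcal G$. Finally, $g=0$ violates \eqref{good} for $\ell=0$ and large $m$, since $\|\varphi_m\|_{L^2}\to\infty$.
\end{proof}

\subsection{Proof of the uniqueness by a single measurement}

The following theorem assumes no equation inside $\Omega$.

\begin{thm}\label{single}
Let $A_1=A_2$ in $\Omega_e$, with $A_j=I$ outside a compact set. Let $g\in\mathcal G$, and let $u_1,u_2\in H^s(\R^n)$ satisfy
\[
u_1=u_2=g\ \text{ in }\Omega_e,\qquad\LL_1^su_1=\LL_2^su_2\ \text{ in }\OO_2 .
\]
Then $A_2=\Phi_*A_1$ for some gauge $\Phi$.
\end{thm}

\begin{proof}
Choose an open ball $B$, centred at $0$, that contains $\overline\Omega$ and the supports of the $A_j-I$. Fix a real $\psi\in C_c^\infty(\R^n\setminus\overline B)$. By Lemma~\ref{resolvent} it suffices to prove \eqref{res} for such $\psi$.

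\textbf{Step 1: outgoing solutions.} For $\operatorname{Im}k>0$ let $v_j(k)=(\LL_j-k^2)^{-1}\psi$. We use a classical fact about compactly supported perturbations of the Laplacian: $v_j$ continues holomorphically across $(0,\infty)$, with values in $L^2_{\rm loc}$ and hence in $C^\infty(\R^n)$. See \cite{V} and \cite[Chapter 4]{DZ}. No nontrapping condition is involved. The continuation is meromorphic in general, and positive poles are excluded by Rellich's theorem and unique continuation.

Let $\mathcal E_k(x)=\frac i4\big(\frac k{2\pi|x|}\big)^{n/2-1}H^{(1)}_{n/2-1}(k|x|)$ be the outgoing fundamental solution of $-\Delta-k^2$. For $\operatorname{Im}k>0$, and by continuity for $k>0$,
\[
v_j(k)=\mathcal E_k*F_j(k),\qquad F_j(k)=\psi+\nabla\cdot\big((A_j-I)\nabla v_j(k)\big).
\]
Let $F(k,z)$ be any smooth function of $k>0$ and $z\in\R^n$ that is supported in a fixed ball in $z$. The asymptotic expansion of the Hankel function, which may be differentiated, gives for large $r=|x|$
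\begin{equation}\label{far}
\begin{gathered}
(\mathcal E_k*F(k))(x)=r^{-\frac{n-1}2}e^{ikr}\,\mathfrak a(k,x),\\
\partial_k^N\mathfrak a=O(1)\ \text{ for all }N,\qquad\mathfrak a(k,x)=F^\infty(k,x/r)+O(1/r).
\end{gathered}
\end{equation}
These bounds are locally uniform in $k>0$, and the far field is
\[
F^\infty(k,\omega)=c_nk^{\frac{n-3}2}\int e^{-ik\omega\cdot z}F(k,z)\,dz .
\]
It is real analytic in $\omega\in S^{n-1}$. Convolution with $\mathcal E_k$ and the map $F\mapsto F^\infty$ commute with rotations, so
\begin{equation}\label{rot}
Z_\ell(\mathcal E_k*F)=\mathcal E_k*(Z_\ell F),\qquad(Z_\ell F)^\infty=Z_\ell F^\infty,
\end{equation}
where on the far right $Z_\ell$ acts in $\omega$. From now on $F=F_1-F_2$. Our aim is to show that $F^\infty=0$.

\textbf{Step 2: waves.} Fix $\chi\in C_c^\infty((0,\infty))$. For $t>0$ put
\[
w_j(t)=\int_0^\infty\chi(k)e^{-itk}\big(v_j(k)-\overline{v_j(k)}\big)\,dk,\qquad w=w_1-w_2 .
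\]
By Stone's formula, $w_j(t)=f_t(\LL_j)\psi$ with $f_t(k^2)=\pi i\,k^{-1}\chi(k)e^{-itk}$. In particular $\|w_j(t)\|_{L^2}\le C$. Lemma~\ref{compare} gives $f_t(\LL_1)u_1=f_t(\LL_2)u_2$ in $\Omega_e$. Pairing with $\psi$, we obtain
\begin{equation}\label{pair}
\langle u_1,w_1(t)\rangle=\langle u_2,w_2(t)\rangle .
\end{equation}

Now integrate by parts in $k$. For bounded $x$ we use the smoothness of $v_j$ in $k$. For large $x$ we use \eqref{far}, which produces the phases $k(r-t)$ and $-k(r+t)$. The result is
\[
|w_j(t,x)|\le C_N\big(1+\big|t-|x|\big|\big)^{-N}\quad\text{for all }N .
\]
Outside $\Sigma(t)$ we have $|t-|x||\ge\frac12\max(t,|x|)$. So the norm of $w_j(t)$ in $L^2(\R^n\setminus\Sigma(t))$ is $O(t^{-N})$ for all $N$. For large $t$ we have $u_1=u_2=g$ on $\Sigma(t)$, and \eqref{pair} yields
\begin{equation}\label{echo}
\int_{\Sigma(t)}g\,w(t)\,dx=O(t^{-N})\quad\text{as }t\to\infty,\text{ for all }N .
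\end{equation}

\textbf{Step 3: the far field.} Fix $\ell$, and let $m\to\infty$ through the indices for which \eqref{good} holds. We combine \eqref{echo} at $t=r_m$ with \eqref{good} and the bound $\|w(t)\|_{L^2}\le C$. This gives $\langle g_{\ell,m},w(r_m)\rangle=O(r_m^{-N_\ell-n})$, that is,
\begin{equation}\label{upper}
\langle\varphi_m,Z_\ell w(r_m)\rangle=O(r_m^{-n}).
\end{equation}
On the other hand, \eqref{far} and \eqref{rot} show that, uniformly in $t>0$,
\[
r^{\frac{n-1}2}Z_\ell w(t,x)=\int\chi(k)e^{ik(r-t)}Z_\ell F^\infty(k,x/r)\,dk+O(1/r).
\]
Here the term with phase $-k(r+t)$ has been put into the remainder by one integration by parts. On the support of $\varphi_m$ we have $r-r_m\to0$ and $x/r\to\omega_0$, uniformly. Therefore
\[
r_m^{\frac{n-1}2}\langle\varphi_m,Z_\ell w(r_m)\rangle\longrightarrow\int\chi(k)Z_\ell F^\infty(k,\omega_0)\,dk .
\]
By \eqref{upper} the limit is zero. As $\chi$ and $\ell$ are arbitrary,
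\[
Z_\ell F^\infty(k,\omega_0)=0\quad\text{for all }k>0\text{ and }\ell\ge0 .
\]
The rotation fields span the tangent spaces of $S^{n-1}$, so $F^\infty(k,\cdot)$ vanishes to infinite order at $\omega_0$. It is analytic and $S^{n-1}$ is connected, so $F^\infty=0$.

\textbf{Step 4: conclusion.} For $k>0$, the function $v_1(k)-v_2(k)$ solves $(\Delta+k^2)v=0$ outside $\overline B$, and by \eqref{far} it is $O(r^{-(n+1)/2})$. Rellich's theorem says that such a solution vanishes if it is $o(r^{-(n-1)/2})$. So $v_1(k)=v_2(k)$ outside $\overline B$ for $k>0$, and by holomorphy also for $\operatorname{Im}k>0$. Taking $k=i\sqrt\mu$ gives \eqref{res}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
The set $\mathcal G$ has the stated properties by Lemma~\ref{generic}. Theorem~\ref{single}, applied to the two solutions with datum $g$, gives a gauge with $A_2=\Phi_*A_1$. The configurations $\Phi_*\CC_1$ and $\CC_2$ then have the same tensor and satisfy (H). By Lemma~\ref{gauge} they give the same measurement for the nonzero datum $g$. They are equal by Theorem~\ref{T2}.
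\end{proof}

\begin{rem}\label{radial}
In Theorem~\ref{T1} one cannot replace $\mathcal G$ by the set of all nonzero data. Let $\Omega$ be the unit ball, $\OO_1=\Omega_e$, $D=\emptyset$ and $q=0$. Take $A_1=I$ and
\[
A_2=I+b(|x|)\big(I-xx^T/|x|^2\big),\qquad0\le b\in C_c^\infty((0,1)),\quad b\not\equiv0 .
\]
Both operators commute with rotations, and their forms agree on radial functions. Hence so do their fractional powers, and every radial $g$ gives the same measurement. But $\det\Phi_*A_1=1$ for every gauge, whereas $\det A_2=(1+b)^{n-1}$.
\end{rem}

\subsection{Proof of the uniqueness by multiple measurements}

\begin{proof}[Proof of Theorem~\ref{T3}]
For $g\in C_c^\infty(\OO_1)$, Lemma~\ref{compare} gives $\Lambda_{\CC_1}g=\Lambda_{\CC_2}g$ in all of $\Omega_e$. By the first identity in \eqref{sym}, $\Lambda_{\CC_1}g=\Lambda_{\CC_2}g$ in $\OO_1$ for every $g\in C_c^\infty(\Omega_e)$. Let $u_1,u_2$ be the solutions with such a datum.

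Fix $\mu>0$ and $\psi\in C_c^\infty(\Omega_e)$. Put $\psi_j=(\LL_j+\mu)^{-1}\psi$ and $v_j=\mathcal S_j\psi_j$, where $\mathcal S_j$ is the operator of Section~\ref{S3} for $\CC_j$. Lemma~\ref{compare} with $f(\lambda)=(\lambda+\mu)^{-1}$ gives $\langle u_1,\psi_1\rangle=\langle u_2,\psi_2\rangle$. Since $g$ is arbitrary, the second identity in \eqref{sym} turns this into
\[
\LL_1^sv_1-\LL_2^sv_2=\psi_1-\psi_2\quad\text{in }\Omega_e .
\]
In $\Omega_e$ the right side is annihilated by $\LL+\mu$, and $v_1=v_2=0$. Lemma~\ref{compare} applied to $v_1,v_2$ shows that the left side vanishes in $\Omega_e$. Hence $\psi_1=\psi_2$ in $\Omega_e$, and Lemma~\ref{resolvent} gives a gauge with $A_2=\Phi_*A_1$. Lemma~\ref{gauge} and Theorem~\ref{T2} then give $\CC_2=\Phi_*\CC_1$.
\end{proof}

\end{document}
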